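\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\title{Band--Limited Weights and Eigenvalue Estimates for Limiting Operators on the Disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T_R=P_{F(R)}B_SP_{F(R)}$ be the spatio--spectral limiting operator of a dilated
ellipse $F(R)$ and a well--shaped frequency domain $S\subset\R^2$. We give a short,
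elementary proof that
\[
\#\{k:\lambda_k(T_R)\in(\varepsilon,1-\varepsilon)\}=O\big(R\,(\log(R/\varepsilon))^3\big)
\]
for all $R>1$ and $\varepsilon\in(0,1/2)$. This contains the theorem of Hughes, Israel and
Mayeli, in which the exponent is $1+2s$ with $s>1$. The proof commutes $B_S$ with two
explicit band--limited functions and applies Taylor's formula to the exponential. It
requires no decomposition of the spatial domain, no cutoffs or wave packets, and no
Schatten norms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
A spatio--spectral limiting operator measures how well a function can be concentrated on
one set while its Fourier transform is concentrated on another. For bounded measurable
sets $F,S\subset\R^2$, write
\[
P_Ff:=\one_Ff,\qquad B_Sf:=\cF^{-1}(\one_S\cF f),\qquad F(R):=\{Rx:x\in F\},
\]
where $\cF$ is the Fourier transform \eqref{def:FT}. The operator
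\[
T_R:=P_{F(R)}B_SP_{F(R)}:L^2(\R^2)\to L^2(\R^2)
\]
is compact and self--adjoint, and its eigenvalues $\lambda_k(T_R)$ lie in $[0,1]$. Landau
\cite{Landau} showed that the number of eigenvalues above a fixed level in $(0,1)$ is
asymptotic to $(2\pi)^{-2}|F||S|R^2$ as $R\to\infty$. How abruptly the eigenvalues fall
from $1$ to $0$ is measured by the size of the \emph{plunge region},
\[
M_\varepsilon(T_R):=\#\{k:\lambda_k(T_R)\in(\varepsilon,1-\varepsilon)\},
\qquad 0<\varepsilon<1/2 .
\]
For intervals on the line, the analogous quantity was studied in \cite{LW,Israel,KRD}.
Bounds in higher dimensions that are uniform in $R$ and $\varepsilon$ appear in
\cite{IM,MRS,HIM2,HIM,KL,HIMball,Az}.

\subsection{Main results}
Logarithms are taken to base $2$. Well--shaped domains are recalled in
Definition~\ref{def:ws}.

\begin{theorem}\label{thm:main}
Let $F\subset\R^2$ be an ellipse centered at the origin and let $S\subset\R^2$ be a
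well--shaped domain. There is a constant $C_{F,S}$ such that, for every $R>1$ and every
$\varepsilon\in(0,1/2)$,
\begin{equation}\label{bd:main}
M_\varepsilon(T_R)\le C_{F,S}\,R\,\big(\log(R/\varepsilon)\big)^3 .
\end{equation}
\end{theorem}

The main theorem of Hughes, Israel and Mayeli \cite[Theorem~1.1]{HIM} has the same
hypotheses and gives the bound $C_{s,F,S}R(\log(R/\varepsilon))^{1+2s}$ for each $s>1$.
Since $\log(R/\varepsilon)>1$, Theorem~\ref{thm:main} implies it for all $s>1$, with a
constant independent of $s$.

Besides the boundedness of $S$, we use only one consequence of its being well--shaped: for
some $\kappa\ge1$,
\begin{equation}\label{cover}
\partial S\text{ is covered by at most }\kappa/r\text{ closed disks of radius }r,
\quad\text{for each }0<r\le1 .
\end{equation}
Let $D(R)$ be the open disk of radius $R$ about the origin. We deduce
Theorem~\ref{thm:main} from the following statement, which says that few linear conditions
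on $f$ are needed to keep $B_Sf$ essentially inside the disk.

\begin{theorem}\label{thm:leak}
Let $S\subset D(1)$ be a measurable set satisfying \eqref{cover}. For every $R>1$ and every
integer $n\ge1$ there is a subspace $V\subset L^2(D(R))$ of codimension at most
$288\,\kappa Rn^3$ such that
\begin{equation}\label{bd:leak}
\|B_Sf\|_{L^2(\R^2\setminus D(R))}\le 4R\,2^{-n/2}\|f\|_2\qquad(f\in V).
\end{equation}
\end{theorem}

\subsection{Comparison with previous estimates and proofs}
Our contribution is the proof of \eqref{bd:main}; stronger estimates are known. Put
$\ell=\log(1/\varepsilon)$. For two bounded sets whose boundaries have finite upper
Minkowski content, Kulikov and Dam Larsen \cite[Theorem~1.6]{KL} proved that
\[
M_\varepsilon(T_R)\le C R\,\ell\,\log^2(\alpha R/\ell)
\qquad(R\ge2,\ \alpha^{-R}<\varepsilon<1/2)
\]
for some $\alpha=\alpha(F,S)\ge4$, and they determined the order of $M_\varepsilon(T_R)$
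for smaller $\varepsilon$. Azimifard \cite[Theorem~1.2 and Corollary~44.1]{Az} then
replaced $\log^2$ by $\log$. We do not recover these sharper and more general results.

Each earlier proof of the theorem of \cite{HIM} that we know of starts from a Whitney
decomposition of the spatial domain. In \cite{HIM}, and in its extension to balls
\cite{HIMball}, the pieces carry a frame of wave packets built from Gevrey cutoffs, with a
separate family of packets at the boundary. (That frame has its own interest, and we
neither use nor reconstruct it.) In \cite{KL} the operator is reduced to tensor products
of one--dimensional operators, which are summed using the subadditivity of Schatten
quasi--norms; such norms also underlie \cite{MRS,HIM2}. The most direct earlier argument is
\cite[Part~I]{Az}. There, for each Whitney cube, one smooths $\one_S$ by a power of the
sinc kernel, tiles frequency space, and estimates each tile by Taylor expansion. One then
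sums Schatten quasi--norms over the tiles, the cubes and a boundary collar.

Of these steps we keep only the Taylor expansion, and we apply it on the whole disk at
once. The others are replaced by a single pointwise inequality, \eqref{key} below.

\subsection{Heuristic}
The idea is easiest to see on the line, with $S=[-1,1]$ and $g$ supported in an interval
$\Omega$. If $\widehat g$ vanishes to order $N$ at $\pm1$, then $B_S(ug)=uB_Sg$ for every
polynomial $u$ of degree at most $N$. Take two such polynomials $p,q$, with $|p|\le|q|$
off $\Omega$ and with $|q|$ far smaller than $|p|$ on most of $\Omega$. Off $\Omega$ we have
\[
|B_S(pg)|=|pB_Sg|\le|qB_Sg|=|B_S(qg)| ,
\]
and $qg$ is far smaller than $f=pg$. So $2N$ linear conditions make $B_Sf$ small off
$\Omega$.

In the plane, finitely many conditions cannot make $\widehat g$ vanish along $\partial S$.
However, $O(Rm)$ conditions make it about as small as $2^{-m}$ near $\partial S$. Our
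weights vary in size by a factor $2^{O(n^3)}$, so we take $m$ of order $n^3$. This is the
source of the exponent in \eqref{bd:main}.

\subsection{Method and organization}
The proof of Theorem~\ref{thm:leak} has two steps.
\begin{itemize}
\item[Step 1:] Write $D(R)$ as the positivity set of a band--limited function $w$, and take
$p$ and $q$ to be explicit polynomials in $w$.
\item[Step 2:] Observe that the commutators of $B_S$ with $p$ and $q$ involve only
frequencies near $\partial S$, and suppress those frequencies by moment conditions.
\end{itemize}

The polynomials in Step~1 are a dyadic form of those in Newman's rational approximation of
$|x|$ \cite{Newman}. Bounding singular values by a rational function that is small on one
set and large on another is the displacement method of Beckermann and Townsend \cite{BT};
see \cite{TW} for displacements that are only approximately of low rank. Karnik, Romberg
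and Davenport \cite{KRD} applied this method to the one--dimensional plunge region, and it
is the closest antecedent of our argument; see also \cite{GHM} for multiband prolate
matrices. The Taylor approximation in Step~2 is classical (compare \cite[Lemma~2.3]{Az}),
as is the passage to $T_R-T_R^2$ (see \cite{KL}). What we add is the use of a band--limited
defining function of the disk, which makes the displacement method work in the plane with
a rough frequency boundary.

Notation is fixed in \S\ref{sec:prelim}. Steps~1 and~2 occupy \S\ref{sec:weights} and
\S\ref{sec:local}, and both theorems are proved in \S\ref{sec:proof}. No result from the
papers cited above is used in the proofs.

\section{Definitions and notation}\label{sec:prelim}
We write $|E|$ for Lebesgue measure and $\cH^1$ for one--dimensional Hausdorff measure. A
domain is a bounded, connected, open set, and an ellipse centered at the origin is the
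image of $D(1)$ under an invertible linear map. Functions in $L^2(D(R))$ are extended by
zero. We use the unitary Fourier transform
\begin{equation}\label{def:FT}
\cF f(\xi)=\widehat f(\xi)=\frac1{2\pi}\int_{\R^2}f(x)e^{-ix\cdot\xi}\,dx .
\end{equation}

\begin{definition}[{\cite[Definition~2.1]{HIM}}]\label{def:ws}
A domain $S\subset\R^2$ is \emph{well--shaped} if $\cH^1(\partial S)<\infty$ and, for some
$C_0>0$ and all $t>0$,
\[
|\{\xi:\dist(\xi,\partial S)\le t\}|\le C_0\max\{t^2,\,t\,\cH^1(\partial S)\}.
\]
\end{definition}

Such a domain satisfies \eqref{cover}. Indeed, choose a maximal family of points of
$\partial S$ at mutual distances greater than $r$, and let $J$ be their number. The closed
disks of radius $r$ about these points cover $\partial S$, and those of radius $r/2$ are
disjoint. Hence $J\pi r^2/4\le C_0\max\{r^2/4,\,r\cH^1(\partial S)/2\}$, which gives
$J\le\kappa/r$ for $r\le1$.

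\begin{definition}
A function $u$ on $\R^2$ has \emph{bandwidth at most $r$} if
$u(x)=\int e^{ix\cdot h}\,d\mu(h)$ for a finite complex Borel measure $\mu$ supported in
$\{|h|\le r\}$.
\end{definition}

Such a $u$ is bounded, and $\widehat{ug}=\mu*\widehat g$ for $g\in L^2(\R^2)$. Multiplying
functions convolves their measures, so a polynomial of degree $N$ in $u$ has bandwidth at
most $Nr$. We write $[B_S,u]g:=B_S(ug)-uB_Sg$.

\section{Band--limited weights on the disk}\label{sec:weights}

\begin{proposition}\label{prop:weights}
For every $R>1$ and every integer $n\ge1$ there are real functions $p,q$ on $\R^2$ such that
\begin{itemize}
\item[(W1)] $p$ and $q$ have bandwidth at most $2n^2/R$, and $|p|,|q|\le2^{n^2}$;
\item[(W2)] $|p|\le|q|$ on $\R^2\setminus D(R)$;
\item[(W3)] $p\ge2^{-n^3}$ on $D(R)$;
\item[(W4)] $\|q/p\|_{L^2(D(R))}^2\le7\pi R^2\,2^{-n}$.
\end{itemize}
\end{proposition}

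\begin{proof}
\emph{A defining function for the disk.} Let
$\sigma(t)=(\sin t)/t=\int_0^1\cos(\theta t)\,d\theta$ and set
\[
w(x):=\sigma\Big(\frac{\pi|x|}{2R}\Big)-\frac2\pi .
\]
The average of $e^{i(x_1\omega_1+x_2\omega_2)}$ over the unit sphere of $\R^3$ equals
$\sigma(|x|)$. Therefore $w$ has bandwidth at most $\pi/(2R)\le2/R$. Moreover,
\begin{equation}\label{w}
|w|\le1,\qquad w\le0\ \text{ off }D(R),\qquad
w(x)\ge\frac13\Big(1-\frac{|x|}R\Big)\ \text{ on }D(R).
\end{equation}
The first bound holds because $-1/\pi\le\sigma\le1$, and the second because
$\sigma(t)\le1/t$. For the third, the integral formula shows that $\sigma$ is concave on
$[0,\pi/2]$. It therefore lies above its chord, and $1-2/\pi>1/3$.

\smallskip
\emph{The weights.} Define
\[
p:=\prod_{j=1}^n(2^{-j}+w)^n,\qquad q:=\prod_{j=1}^n(2^{-j}-w)^n .
\]
Each is a product of $n^2$ factors of bandwidth at most $2/R$ and modulus at most $2$,
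which proves (W1). Off $D(R)$ we have $w\le0$, so $|2^{-j}+w|\le|2^{-j}-w|$ for every $j$,
which proves (W2). On $D(R)$ we have $w>0$, so each factor of $p$ is at least $2^{-n}$,
which proves (W3).

On $D(R)$, every ratio $|2^{-j}-w|/(2^{-j}+w)$ is at most $1$, and hence $|q/p|\le1$. At a
point where $w\ge2^{-n}$, there is $j\in\{1,\dots,n\}$ with $2^{-j}\le w\le2^{1-j}$. The
ratio for this $j$ is at most $1/3$, so $|q/p|\le3^{-n}$ there. By \eqref{w}, the remaining
points of $D(R)$ satisfy $R-|x|<3R\,2^{-n}$, so they form a set of area at most
$6\pi R^22^{-n}$. Thus
\[
\|q/p\|_{L^2(D(R))}^2\le\pi R^2\,9^{-n}+6\pi R^2\,2^{-n}\le7\pi R^2\,2^{-n}.\qedhere
\]
\end{proof}

\section{Commutator and Fourier localization estimates}\label{sec:local}
The first lemma shows that a band--limited function commutes with $B_S$ except at
frequencies near $\partial S$.

\begin{lemma}\label{lem:comm}
Let $u$ have bandwidth at most $r$, and let $E=\{\xi:\dist(\xi,\partial S)\le r\}$. Then
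\[
\|[B_S,u]g\|_2\le2\|u\|_\infty\|B_Eg\|_2\qquad(g\in L^2(\R^2)).
\]
\end{lemma}

\begin{proof}
The Fourier transform of $[B_S,u]g$ is
\[
\int\big(\one_S(\xi)-\one_S(\xi-h)\big)\,\widehat g(\xi-h)\,d\mu(h).
\]
If $|h|\le r$ and $\one_S(\xi)\ne\one_S(\xi-h)$, then the segment from $\xi-h$ to $\xi$
meets $\partial S$, so $\xi-h\in E$. We may therefore replace $\widehat g$ by
$\one_E\widehat g$ in the integral. This means that $[B_S,u]g=[B_S,u]B_Eg$, and the
operator $[B_S,u]$ has norm at most $2\|u\|_\infty$.
\end{proof}

The second lemma counts the conditions needed to make $B_Eg$ small.

\begin{lemma}\label{lem:taylor}
Let $m\ge1$ be an integer. Suppose that $E\subset\R^2$ is measurable, has $|E|\le4\pi$, and
is covered by $J$ closed disks of radius $m/(6R)$. Then there is a subspace
$V_0\subset L^2(D(R))$ of codimension at most $Jm^2$ such that
\[
\|B_Eg\|_2\le R\,2^{-m}\|g\|_2\qquad(g\in V_0).
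\]
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_J$ be the centers of the disks. Let $V_0$ consist of the
$g\in L^2(D(R))$ with
\[
\int g(x)\,x^\beta e^{-ix\cdot\xi_l}\,dx=0\qquad(|\beta|<m,\ 1\le l\le J).
\]
These are $Jm(m+1)/2\le Jm^2$ conditions. Given $\xi\in E$, choose $l$ with
$|\xi-\xi_l|\le m/(6R)$, and write $e^{-ix\cdot\xi}=e^{-ix\cdot\xi_l}e^{-it}$, where
$t=x\cdot(\xi-\xi_l)$. For $x\in D(R)$ we have $|t|\le m/6$, so
\[
\Big|e^{-it}-\sum_{k<m}\frac{(-it)^k}{k!}\Big|\le\frac{|t|^m}{m!}
\le\Big(\frac{e|t|}{m}\Big)^m\le2^{-m}.
\]
The sum is a polynomial in $x$ of degree less than $m$, so it contributes nothing to
$\widehat g(\xi)$ when $g\in V_0$. Consequently
\[
|\widehat g(\xi)|\le\frac{2^{-m}}{2\pi}\|g\|_1\le\frac{R\,2^{-m}}{2\sqrt\pi}\|g\|_2
\qquad(\xi\in E).
\]
Squaring and integrating over $E$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:leak} and Theorem~\ref{thm:main}}\label{sec:proof}

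\begin{proof}[Proof of Theorem~\ref{thm:leak}]
If $R<2n^3$, apply Lemma~\ref{lem:taylor} with $E=S$, $J=1$ and $m=\lceil6R\rceil+n$. It
gives $\|B_Sf\|_2\le R2^{-n}\|f\|_2$ on a subspace of codimension at most
$(7R+n)^2\le98R^2+2n^2\le198Rn^3$, which suffices.

Now suppose $R\ge2n^3$, and set
\[
r:=2n^3/R\le1,\qquad m:=24n^3,\qquad E:=\{\xi:\dist(\xi,\partial S)\le r\}.
\]
The set $E$ lies in the closure of $D(2)$, so $|E|\le4\pi$. By \eqref{cover}, it is covered
by at most $\kappa/r$ closed disks of radius $2r=m/(6R)$. Lemma~\ref{lem:taylor} provides a
subspace $V_0$ of codimension at most $\kappa m^2/r=288\,\kappa Rn^3$. Take $p,q$ from
Proposition~\ref{prop:weights} and put $V:=pV_0$. By (W1) and (W3), multiplication by $p$
is an isomorphism of $L^2(D(R))$, so $V$ has the same codimension as $V_0$.

Let $f=pg$ with $g\in V_0$. By the definition of the commutator,
\[
B_Sf=pB_Sg+[B_S,p]g,\qquad qB_Sg=B_S(qg)-[B_S,q]g .
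\]
By (W2), $|pB_Sg|\le|qB_Sg|$ off $D(R)$. Therefore
\begin{equation}\label{key}
|B_Sf|\le|B_S(qg)|+\big|[B_S,p]g\big|+\big|[B_S,q]g\big|
\qquad\text{a.e. on }\R^2\setminus D(R).
\end{equation}
For the first term we use $|S|\le\pi$, the identity $qg=(q/p)f$ on $D(R)$, the
Cauchy--Schwarz inequality and (W4):
\[
\|B_S(qg)\|_2\le\frac{|S|^{1/2}}{2\pi}\|qg\|_1
\le\frac1{2\sqrt\pi}\|q/p\|_{L^2(D(R))}\|f\|_2\le2R\,2^{-n/2}\|f\|_2 .
\]
For the other two, note that $p$ and $q$ have bandwidth at most $r$ by (W1), and that
$\|g\|_2\le2^{n^3}\|f\|_2$ by (W3). For $u\in\{p,q\}$, Lemmas~\ref{lem:comm} and
\ref{lem:taylor} give
\[
\|[B_S,u]g\|_2\le2\cdot2^{n^2}\cdot R\,2^{-24n^3}\cdot2^{n^3}\|f\|_2
\le R\,2^{-n/2}\|f\|_2 .
\]
Inserting these three bounds in \eqref{key} proves \eqref{bd:leak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first reduce to the disk. Write $F=A(D(1))$ with $A$ invertible. Choose
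$\tau\in(0,1]$ so small that $G=\tau A$ satisfies $\|G\|\le1$ and $G^{\mathsf T}S\subset D(1)$.
The unitary map $f\mapsto|\det G|^{1/2}f\circ G$ conjugates $T_R$ to the limiting operator of
the pair $(D(R/\tau),\,G^{\mathsf T}S)$. Since $G^{\mathsf T}$ is an invertible contraction,
$G^{\mathsf T}S$ inherits \eqref{cover} from $S$. Replacing $R$ by $R/\tau$ affects only the
constant in \eqref{bd:main}. We may thus assume that $F=D(1)$ and that $S$ satisfies the
hypotheses of Theorem~\ref{thm:leak}.

Let $W$ be the span of the eigenfunctions of $T_R$ with eigenvalues in
$(\varepsilon,1-\varepsilon)$. Then $W\subset L^2(D(R))$ and $\dim W=M_\varepsilon(T_R)$.
Each of these eigenvalues satisfies $\lambda-\lambda^2>\varepsilon/2$. Hence, for nonzero
$f\in W$,
\[
\|B_Sf\|_{L^2(\R^2\setminus D(R))}^2=\|B_Sf\|_2^2-\|T_Rf\|_2^2
=\langle(T_R-T_R^2)f,f\rangle>\frac\varepsilon2\|f\|_2^2 .
\]
Let $V$ be the subspace given by Theorem~\ref{thm:leak} with
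$n:=\lceil\log(32R^2/\varepsilon)\rceil$. For $f\in V$, the left side is at most
$16R^22^{-n}\|f\|_2^2\le(\varepsilon/2)\|f\|_2^2$. It follows that $V\cap W=\{0\}$, so
$\dim W$ is at most the codimension of $V$. Since
$n\le6+2\log(R/\varepsilon)\le8\log(R/\varepsilon)$, we conclude that
\[
M_\varepsilon(T_R)\le288\,\kappa Rn^3\le288\cdot8^3\,\kappa R\,\big(\log(R/\varepsilon)\big)^3 .
\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Az} A.~Azimifard, \emph{Plunge bounds for Fourier concentration operators:
geometry, smoothing, and wave packets}, arXiv:2610.09406 (2026).

\bibitem{BT} B.~Beckermann and A.~Townsend, \emph{On the singular values of matrices with
displacement structure}, SIAM J. Matrix Anal. Appl. \textbf{38} (2017), 1227--1248.

\bibitem{GHM} L.~Gomez, H.~Huber and A.~Mayeli, \emph{Displacement structure and eigenvalue
bounds for multiband prolate matrices}, arXiv:2610.32082 (2026).

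\bibitem{HIM2} K.~Hughes, A.~Israel and A.~Mayeli, \emph{On the eigenvalue distribution of
spatio-spectral limiting operators in higher dimensions, II}, J. Fourier Anal. Appl.
\textbf{31} (2025), 51.

\bibitem{HIM} K.~Hughes, A.~Israel and A.~Mayeli, \emph{Wave packets and eigenvalue
estimates for limiting operators on the disk}, arXiv:2601.21224 (2026).

\bibitem{HIMball} K.~Hughes, A.~Israel and A.~Mayeli, \emph{Localized frames on Euclidean
balls}, arXiv:2607.23953 (2026).

\bibitem{Israel} A.~Israel, \emph{The eigenvalue distribution of time-frequency
localization operators}, arXiv:1502.04404 (2015).

\bibitem{IM} A.~Israel and A.~Mayeli, \emph{On the eigenvalue distribution of
spatio-spectral limiting operators in higher dimensions}, Appl. Comput. Harmon. Anal.
\textbf{70} (2024), 101620.

\bibitem{KRD} S.~Karnik, J.~Romberg and M.~A.~Davenport, \emph{Improved bounds for the
eigenvalues of prolate spheroidal wave functions and discrete prolate spheroidal
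sequences}, Appl. Comput. Harmon. Anal. \textbf{55} (2021), 97--128.

\bibitem{KL} A.~Kulikov and M.~Dam Larsen, \emph{Sharp estimates for eigenvalues of
localization operators with applications to area laws}, arXiv:2603.23832 (2026).

\bibitem{Landau} H.~J.~Landau, \emph{On Szeg\H{o}'s eigenvalue distribution theorem and
non-Hermitian kernels}, J. Analyse Math. \textbf{28} (1975), 335--357.

\bibitem{LW} H.~J.~Landau and H.~Widom, \emph{Eigenvalue distribution of time and frequency
limiting}, J. Math. Anal. Appl. \textbf{77} (1980), 469--481.

\bibitem{MRS} F.~Marceca, J.~L.~Romero and M.~Speckbacher, \emph{Eigenvalue estimates for
Fourier concentration operators on two domains}, Arch. Ration. Mech. Anal. \textbf{248}
(2024), 35.

\bibitem{Newman} D.~J.~Newman, \emph{Rational approximation to $|x|$}, Michigan Math. J.
\textbf{11} (1964), 11--14.

\bibitem{TW} A.~Townsend and H.~Wilber, \emph{On the singular values of matrices with high
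displacement rank}, Linear Algebra Appl. \textbf{548} (2018), 19--41.

\end{thebibliography}

\end{document}
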